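\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}

\title{A note on homogeneous coordinates for monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\'o\'zwikowski and Rotkiewicz proved that smooth actions of the monoid $(\R,\cdot)$ on supermanifolds are equivalent to super graded bundles. We give a short proof which needs only calculus and one application of the inverse function theorem. Take arbitrary coordinates around a fixed point and expand their pullbacks in powers of the parameter of the action. The coefficients are homogeneous functions, a one-line estimate shows that their differentials span the cotangent space, and every basis chosen among them gives a bundle chart. The same lemmas yield the corresponding theorems for holomorphic and for smooth actions of $(\CC,\cdot)$.
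\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
The fibre coordinates of a graded bundle carry positive integer weights. Multiplying each coordinate of weight $w$ by $t^w$ defines an action $h_t$ of the monoid $(\R,\cdot)$ on the total space. Grabowski and Rotkiewicz \cite{GR12} discovered that every smooth action of this monoid on a connected manifold arises in this way. The analogous statement for supermanifolds is the main result, Theorem~5.8, of the paper \cite{JR} by J\'o\'zwikowski and Rotkiewicz. It justifies \v{S}evera's definition \cite{Sev} of an $N$-manifold by means of a monoid action.

\paragraph*{Goals}
The existing proofs construct homogeneous coordinates only after two preparations, which they either carry out or import from \cite{GR12}:
\begin{enumerate}
\item[(P1)] showing that the image of the idempotent $h_0$ is a submanifold;
\item[(P2)] splitting the tangent or cotangent bundle along this submanifold according to weights.
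\end{enumerate}
Our aim is to prove the theorem without either of them.

\paragraph*{Main results}
We prove \cite[Theorem~5.8]{JR} in full, for objects and for morphisms, as Theorem~\ref{thm:main}. The theorem of \cite{GR12} is not assumed; it is the purely even case. Two observations make (P1) and (P2) unnecessary.
\begin{itemize}
\item The action on the cotangent space need not be diagonalized. It is enough that no non-zero tangent vector at a fixed point annihilates all homogeneous functions. This follows from the identity $(h_2)^n\circ h_{2^{-n}}=\id$ (Lemma~\ref{lem:span}).
\item The base need not be known in advance. Homogeneous functions whose differentials form a basis at one fixed point identify an invariant neighbourhood of it with a trivial bundle (Lemma~\ref{lem:chart}). The base and the fibres, with their even and odd coordinates, are obtained together.
\end{itemize}
As applications we derive the other two equivalences of \cite{JR}, Theorems~3.9 and~3.18 there, which concern the monoid $(\CC,\cdot)$. On the way we obtain a local normal form for all smooth actions of this monoid (Lemma~\ref{lem:normal}).

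\paragraph*{Literature}
The proof in \cite{GR12}, which extends the vector bundle case \cite{GR09}, embeds the manifold into a higher tangent bundle. A super version of it is sketched in \cite[Remark~2.2]{BGG}. The proof in \cite{JR} applies the theorem of \cite{GR12} to the body, applies the theorem of \cite{GR12} on two commuting actions to an auxiliary vector bundle, and then corrects the resulting coordinates by nilpotent terms.

The closest work, and the simplest proof known to us, is due to Grabowski and L\'opez-Gord\'on \cite[Section~3]{GL}. They obtain (P1) from a retraction theorem for supermanifolds, based on the constant rank theorem. For (P2) they show that the Taylor coefficients of the cotangent action are mutually annihilating projections of locally constant rank, that finitely many of them are non-zero, and that the flat remainder vanishes. They then choose coordinates adapted to both structures, pass to suitable Taylor coefficients, extend the even coordinates by rescaling on the body, and adjoin the odd ones. Polynomiality of homogeneous functions is proved by induction on the weight.

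Our argument shortens this line of proof, and several of its ingredients are borrowed. Lemma~\ref{lem:taylor} appears in the proof of \cite[Lemma~5.7]{JR} and, in terms of jets, in \cite{GR12}. The statement of Lemma~\ref{lem:poly} is found in both papers. Flatness is excluded by comparing the parameters $t$ and $t/2$ in \cite{GL}, and the non-degeneracy of jets goes back to \cite{GR12}. Rescaling is used to pass from local to global in \cite{JR,GL}. Applying the inverse function theorem to an equivariant map is the pattern of Bochner's linearization theorem \cite{Boc}. Our contribution is the reduction to Lemmas~\ref{lem:span} and~\ref{lem:chart}. It removes the retraction and constant rank theorems, the projections and weight subbundles, the adapted coordinates, and the separate treatment of the body.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:real} contains the whole proof of the main theorem. Section~\ref{sec:complex} gives the applications to $(\CC,\cdot)$.

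\section{Preliminaries}\label{sec:prelim}

\paragraph*{Supermanifolds}
Supermanifolds are finite-dimensional ringed spaces in the usual sense, with Hausdorff and second countable bodies. A \emph{point} is a point of the body, and images and preimages of sets refer to the underlying maps of bodies. An open subset of the body is identified with the open subsupermanifold it carries. The tangent space $\rT_p\cM$ is the finite-dimensional real vector space spanned by the even and odd derivations $\mathcal{O}_{\cM,p}\to\R$. We put $\rd_pf(v)=v(f)$ and $(\rT_p\Phi\,v)(f)=v(\Phi^*f)$.

Besides the chain rule and bump functions, we use two textbook facts \cite{Lei,CCF}. Both also hold for holomorphic supermanifolds \cite[Chapter~4]{Man}.
\begin{itemize}
\item Morphisms $\cM\to\R^{m|n}$ correspond bijectively, by pulling back the coordinates, to families of $m$ even and $n$ odd functions on $\cM$.
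\item (\emph{Inverse function theorem}) If $\rT_p\Phi$ is bijective, then $\Phi$ maps an open neighbourhood of $p$ isomorphically onto an open neighbourhood of $\Phi(p)$.
\end{itemize}
A function on an open subset of $\R\times\cM$ is locally a polynomial in the odd coordinates, with coefficients smooth in $t\in\R$ and in the even coordinates. Hence identities between such functions can be checked for each value of $t$ separately. The derivative $\partial_t$ commutes with tangent vectors of $\cM$ and with pullbacks by morphisms independent of $t$.

\paragraph*{Super graded bundles}
Let $\bd=(d_{\varepsilon,w})$, where $\varepsilon\in\mathbb{Z}_2$ and $w\geq1$, be a family of non-negative integers, almost all zero. We write $\R^{\bd}$ for the superspace with $d_{\varepsilon,w}$ coordinates of parity $\varepsilon$ and weight $w$. No relation between parity and weight is imposed. The coordinates are denoted by $y^a$ and their weights by $w_a$.

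Let $\cU$ be a superdomain with coordinates $x$. A \emph{polynomial of weight $k$} on $\cU\times\R^{\bd}$ is a sum of terms $c(x)\,y^{a_1}\cdots y^{a_j}$ with $w_{a_1}+\dots+w_{a_j}=k$. For $k=0$ it is just a function on $\cU$.

\begin{definition}
A \emph{super graded bundle of rank $\bd$} is a morphism $\pi:\cE\to\cB$ together with an atlas of local trivializations $\pi^{-1}(\cU)\simeq\cU\times\R^{\bd}$ over coordinate domains $\cU\subset\cB$. On overlaps, each fibre coordinate of weight $w$ of one trivialization must be a polynomial of weight $w$ in the other. Compatible atlases define the same structure.

A function on $\cE$ \emph{has weight $k$} if it is a polynomial of weight $k$ in every trivialization. A \emph{morphism} of super graded bundles is a morphism $\Phi:\cE\to\cE'$ of supermanifolds such that, for every $k\geq0$, the map $\Phi^*$ takes global functions of weight $k$ to functions of weight $k$.
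\end{definition}

\paragraph*{Homogeneity structures}
\begin{definition}
A \emph{homogeneity structure} on $\cM$ is a morphism $h:\R\times\cM\to\cM$ whose restrictions $h_t$ to the slices $\{t\}\times\cM$ satisfy $h_t\circ h_s=h_{ts}$ and $h_1=\id$. The \emph{morphisms} from $(\cM,h)$ to $(\cM',h')$ are the \emph{equivariant} morphisms of supermanifolds, those with $\Phi\circ h_t=h'_t\circ\Phi$ for all $t$.
\end{definition}

The model example is the action
\[
\delta_t(x,y^a)=(x,t^{w_a}y^a)\qquad\text{on}\quad\cU\times\R^{\bd}.
\]
The transition maps of a super graded bundle $\cE$ commute with $\delta_t$. These local actions therefore glue to a homogeneity structure on $\cE$, the action by \emph{homotheties}.

Let $h$ be any homogeneity structure, and note that $h_t\circ h_0=h_0=h_0\circ h_t$. A point $p$ is \emph{fixed} if $h_0(p)=p$, and then $h_t(p)=p$ for all $t$. An open set $S$ is \emph{saturated} if $h_0^{-1}(S)=S$, and then $h_t^{-1}(S)=S$ for all $t$. Every point $h_0(q)$ is fixed, and $h_0^{-1}(V)$ is saturated for every open $V$. In the model, the saturated sets are the products $\cU_1\times\R^{\bd}$ with $\cU_1\subset\cU$ open.

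\begin{definition}
Let $S$ be saturated. A function $f$ on $S$ is \emph{homogeneous of weight $k\geq0$} if $h_t^*f=t^kf$ for all $t\in\R$. A \emph{graded chart} on $S$ is an equivariant isomorphism of $(S,h)$ onto a model $(\cU\times\R^{\bd},\delta)$.
\end{definition}

\section{On actions of the multiplicative reals}\label{sec:real}

In this section $h$ is a homogeneity structure on a supermanifold $\cM$. We first produce homogeneous functions, then select graded charts among them, and finally glue the charts.

\paragraph*{Homogeneous functions}
Let $f$ be a function on an arbitrary open set $V\subset\cM$. Its pullback $h^*f$ is defined on $h^{-1}(V)$, which is an open neighbourhood of $\{0\}\times h_0^{-1}(V)$. Thus the Taylor coefficients
\[
f^{[k]}:=\frac1{k!}\,\partial_t^k\big|_{t=0}\,h_t^*f,\qquad k=0,1,2,\dots,
\]
are defined on the whole saturated set $h_0^{-1}(V)$. If $f$ is even or odd, they have the same parity as $f$.

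\begin{lemma}\label{lem:taylor}
The function $f^{[k]}$ is homogeneous of weight $k$.
\end{lemma}

\begin{proof}
For every $s\in\R$ we have
\[
h_s^*f^{[k]}=\frac1{k!}\,\partial_t^k\big|_{t=0}\,h_s^*h_t^*f=\frac1{k!}\,\partial_t^k\big|_{t=0}\,h_{ts}^*f=s^kf^{[k]}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
A function $f$ on $(\cU\times\R^{\bd},\delta)$ is homogeneous of weight $k$ if and only if it is a polynomial of weight $k$.
\end{lemma}

\begin{proof}
If $\delta_t^*f=t^kf$, then $f=f^{[k]}$. Compute $f^{[k]}$ by $k$ applications of the chain rule
\begin{equation}\label{eq:chain}
\partial_t\,\delta_t^*g=\sum_a w_a\,t^{w_a-1}\,y^a\,\delta_t^*(\partial_{y^a}g).
\end{equation}
Every function of the form $\delta_0^*g$ depends on $x$ only, so the result is a polynomial in $y$ with coefficients depending on $x$. The equality $\delta_2^*f=2^kf$ leaves only its terms of weight $k$. The converse is clear.
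\end{proof}

\begin{corollary}\label{cor:maps}
Let $\Phi$ be an equivariant morphism, and let $(x,y)$ on $S$ and $(x',y')$ on $S'$ be graded charts of its source and target. On $S\cap\Phi^{-1}(S')$ the functions $\Phi^*x'$ depend on $x$ only, and each $\Phi^*y'^{\,b}$ is a polynomial of the same weight as $y'^{\,b}$.
\end{corollary}

\begin{proof}
By equivariance this set is saturated, hence of the form $\cU_1\times\R^{\bd}$, and these functions are homogeneous. Apply Lemma~\ref{lem:poly}.
\end{proof}

\paragraph*{Graded charts}
The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:span}
Let $(u^i)$ be any system of even and odd coordinates around a fixed point $p$. Then the differentials $\rd_p\big((u^i)^{[k]}\big)$, for all $i$ and $k$, span $\rT_p^*\cM$.
\end{lemma}

\begin{proof}
Suppose that $v\in\rT_p\cM$ annihilates all the functions $(u^i)^{[k]}$. We must show that $v=0$. Fix a norm on $\rT_p\cM$ and put $A_t=\rT_ph_t$, so that $A_tA_s=A_{ts}$ and $A_1=\id$.

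The components $v(h_t^*u^i)$ of the vector $A_tv$ are smooth functions of $t$. Their Taylor coefficients at $t=0$ are $v\big((u^i)^{[k]}\big)=0$. Hence for every $N$ there is a constant $C_N$ with $|A_tv|\leq C_Nt^N$ for $0\leq t\leq1$. If we take $N$ with $2^N>\|A_2\|$, then
\[
|v|=\big|A_2^{\,n}A_{2^{-n}}v\big|\leq C_N\big(\|A_2\|/2^N\big)^n\longrightarrow0\qquad\text{as }n\to\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chart}
Let $S$ be a saturated neighbourhood of a fixed point $p$. Consider a family of homogeneous functions on $S$, each even or odd, whose differentials at $p$ form a basis of $\rT_p^*\cM$. Then this family is a graded chart on some saturated neighbourhood of $p$.
\end{lemma}

\begin{proof}
Denote by $x$ the functions of weight zero and by $y$ the others. Together they define an equivariant morphism
\[
\Phi=(x,y):(S,h)\longrightarrow(\R^{r|s}\times\R^{\bd},\delta).
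\]
By the inverse function theorem, $\Phi$ maps an open neighbourhood $W\subset S$ of $p$ isomorphically onto an open set. Replacing $W$ by $W\cap h_0^{-1}(W)$, we may assume that $h_0(W)\subset W$. For $t\in\R$ put
\[
W_t=h_t^{-1}(W)\subset S,\qquad W'_t=\delta_t^{-1}(\Phi(W)).
\]
We make three observations.
\begin{enumerate}
\item[(a)] For $t\neq0$, the morphism $\Phi=\delta_t^{-1}\circ\Phi\circ h_t$ maps $W_t$ isomorphically onto $W'_t$.
\item[(b)] By continuity, each point of $W_0$ lies in $W_t$ for all small $t$. The same holds for $W'_0$ and $W'_t$.
\item[(c)] $W_t\subset W_0$, because $h_0=h_0\circ h_t$ and $h_0(W)\subset W$.
\end{enumerate}
Equivariance gives $\Phi(W_0)\subset W'_0$. By (b), any two points of $W_0$ lie in a common $W_t$ with $t\neq0$. So by (a), $\Phi$ is injective on the points of $W_0$ and invertible near each of them. By (b) and (a), each point of $W'_0$ lies in some $\Phi(W_t)$, and hence in $\Phi(W_0)$ by (c).

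Thus $\Phi:W_0\to W'_0$ is a local isomorphism which is bijective on points, that is, an isomorphism of supermanifolds. Both sets are saturated, and in particular $W'_0=\cU\times\R^{\bd}$ for an open $\cU\subset\R^{r|s}$.
\end{proof}

\begin{example}
On $\R^{1|2}$, with an even coordinate $u$ and odd coordinates $\theta,\eta$, consider the action
\[
h_t^*u=u+(t^3-1)\theta\eta,\qquad h_t^*\theta=t\theta+(t^2-t)\eta,\qquad h_t^*\eta=t^2\eta.
\]
The non-zero Taylor coefficients are $u^{[0]}=u-\theta\eta$, $u^{[3]}=\theta\eta$, $\theta^{[1]}=\theta-\eta$ and $\theta^{[2]}=\eta^{[2]}=\eta$. A basis of differentials is given by $(u^{[0]},\theta^{[1]},\theta^{[2]})$, which is a graded chart with weights $0,1,2$. Both fibre coordinates come here from the single function $\theta$.
\end{example}

\paragraph*{The main result}

\begin{theorem}[{\cite[Theorem~5.8]{JR}}]\label{thm:main}
For supermanifolds with connected bodies, passing from a super graded bundle to its action by homotheties is an equivalence between the category of super graded bundles and the category of homogeneity structures. More precisely:
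\begin{itemize}
\item For every homogeneity structure $(\cM,h)$, the image of $h_0$ is a closed subsupermanifold $\cM_0$. The morphism $h_0:\cM\to\cM_0$ has a unique structure of a super graded bundle whose action by homotheties is $h$.
\item A morphism between the total spaces of two super graded bundles is a morphism of super graded bundles if and only if it is equivariant.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Graded charts cover $\cM$.} Given a point $q$, take any coordinates $(u^i)$ around the fixed point $p=h_0(q)$. By Lemma~\ref{lem:span}, some of the functions $(u^i)^{[k]}$ have differentials forming a basis of $\rT_p^*\cM$. By Lemmas~\ref{lem:taylor} and~\ref{lem:chart}, they form a graded chart on a saturated neighbourhood of $p$. Being saturated, this neighbourhood contains $q$.

\emph{The graded charts form a bundle atlas.} By Corollary~\ref{cor:maps} with $\Phi=\id$, the transition between any two graded charts has the form $x'=x'(x)$, $y'=y'(x,y)$, where each $y'^{\,b}$ is a polynomial of its own positive weight. In particular, the functions $y$ and the functions $y'$ generate the same ideal. So the equations $y=0$ define a closed subsupermanifold $\cM_0$ with local coordinates $x$. In a graded chart $h_0$ reads $(x,y)\mapsto(x,0)$. Its image is therefore $\cM_0$, and the graded charts are local trivializations of $h_0:\cM\to\cM_0$.

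Two overlapping graded charts share a fixed point $p$. In either chart, $d_{\varepsilon,w}$ is the multiplicity of the eigenvalue $2^w$ of $\rT_ph_2$ on vectors of parity $\varepsilon$. By connectedness all graded charts have the same rank. We have obtained a super graded bundle, and its action by homotheties is $h$.

\emph{Uniqueness.} Let $\pi:\cM\to\cB$ be any super graded bundle with homotheties $h$. Its trivializations are graded charts, so they belong to the atlas above. Its zero section identifies $\cB$ with $\cM_0$ and $\pi$ with $h_0$.

\emph{Morphisms.} By Lemma~\ref{lem:poly}, the functions of weight $k$ on a super graded bundle are exactly the homogeneous functions of weight $k$. Hence an equivariant morphism preserves weights.

Conversely, let $\Phi:\cE\to\cE'$ preserve weights, and fix $t$. The morphisms $\Psi_1=\Phi\circ h_t$ and $\Psi_2=h'_t\circ\Phi$ both pull back a global function $f$ of weight $k$ to $t^k\Phi^*f$. Given a point $q$ of $\cE$, choose a graded chart $\cU\times\R^{\bd'}$ around $\Psi_1(q)$. Choose also an even bump function $\chi$ on the base, compactly supported in $\cU$ and equal to $1$ near the projection of $\Psi_1(q)$. For each coordinate $z$ of the chart, $\chi$ and $\chi z$ extend by zero to global homogeneous functions on $\cE'$. Near $q$ we have $\Psi_2^*\chi=\Psi_1^*\chi=1$. So both morphisms map a neighbourhood of $q$ into the chart, and there
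\[
\Psi_1^*z=\Psi_1^*(\chi z)=\Psi_2^*(\chi z)=\Psi_2^*z.
\]
Thus $\Psi_1=\Psi_2$, and $\Phi$ is equivariant.
\end{proof}

\section{On actions of the multiplicative complex numbers}\label{sec:complex}

The proof of the main theorem is complete. We now apply the same lemmas to the monoid $(\CC,\cdot)$.

\paragraph*{Holomorphic actions}
Replacing $\R$ by $\CC$ and `smooth' by `holomorphic' in Section~\ref{sec:prelim} gives holomorphic graded bundles and holomorphic homogeneity structures. As in \cite{JR}, morphisms of bundles are now defined fibrewise: they are the holomorphic bundle maps given by weight-preserving polynomials in the fibre coordinates. The following is \cite[Theorem~3.9]{JR}, together with the super version outlined in \cite[Remark~5.9]{JR}.

\begin{theorem}\label{thm:holo}
Theorem~\ref{thm:main} holds for holomorphic graded bundles and holomorphic actions of $(\CC,\cdot)$ on connected complex manifolds or supermanifolds.
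\end{theorem}

\begin{proof}
Read Section~\ref{sec:real} with $t\in\CC$ and with holomorphic functions and tangent spaces. Everything up to the step on morphisms applies unchanged. That step no longer needs bump functions. A bundle map given by weight-preserving polynomials is evidently equivariant, and the converse is Corollary~\ref{cor:maps}.
\end{proof}

\paragraph*{Smooth actions}
A \emph{complex graded bundle} is a smooth bundle over an ordinary manifold, with trivializations $U\times\CC^{\bd}$ whose transition maps are weight-preserving polynomials in the complex fibre coordinates $z^a$, with smooth coefficients. Morphisms are smooth bundle maps of the same polynomial form. The homotheties are $(x,z^a)\mapsto(x,\xi^{w_a}z^a)$ for $\xi\in\CC$.

Let $h$ be a smooth action of $(\CC,\cdot)$ on a connected manifold $M$. By Theorem~\ref{thm:main}, its restriction $h|_{\R}$ makes $M$ a graded bundle. The \emph{$j$th core} of this bundle is the vector bundle obtained by forgetting the fibre coordinates of weight greater than $j$ and setting those of weight less than $j$ to zero. Its linear coordinates are those of weight $j$. By Corollary~\ref{cor:maps}, each $h_\xi$ induces a linear map of each core. Following \cite{JR}, we call $h$ \emph{nice} if, for every $j\geq1$, the number $\xi=e^{\pi\sqrt{-1}/j}$ acts on the $j$th core as $-\id$.

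\begin{theorem}[{\cite[Theorem~3.18]{JR}}]\label{thm:complex}
For connected manifolds, passing to homotheties is an equivalence between complex graded bundles and nice smooth actions of $(\CC,\cdot)$, the morphisms of the latter being smooth equivariant maps. The bundle corresponding to $(M,h)$ is $h_0:M\to h_0(M)$.
\end{theorem}

We deduce this from a normal form valid for all smooth actions, nice or not. Say that a complex-valued function $f$ on a saturated set has \emph{bi-weight $(k,l)$} if $h_\xi^*f=\xi^k\bar\xi^{\,l}f$ for all $\xi\in\CC$.

\begin{lemma}\label{lem:normal}
The manifold $M$ is covered by graded charts for $h|_{\R}$ which consist of real functions of bi-weights $(l,l)$, and of the real and imaginary parts of complex functions of bi-weights $(k,l)$ with $k>l\geq0$.
\end{lemma}

\begin{proof}
Let $V$ be a coordinate neighbourhood of a fixed point $p$. For a function $f$ on $V$, the computation in Lemma~\ref{lem:taylor} shows that
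\[
f^{[k,l]}:=\frac1{k!\,l!}\,\partial_\xi^k\partial_{\bar\xi}^l\big|_{\xi=0}\,h_\xi^*f
\]
has bi-weight $(k,l)$ on $h_0^{-1}(V)$. Since $\partial_t=\partial_\xi+\partial_{\bar\xi}$ for $t=\operatorname{Re}\xi$, we have $f^{[j]}=\sum_{k+l=j}f^{[k,l]}$.

Let $D_{k,l}\subset\rT_p^*M\otimes\CC$ be the space of differentials of functions of bi-weight $(k,l)$ on $h_0^{-1}(V)$. By Lemma~\ref{lem:span}, these spaces span $\rT_p^*M\otimes\CC$. Their sum is direct, because $h_\xi^*$ acts on them by the distinct characters $\xi^k\bar\xi^{\,l}$. Conjugation exchanges $D_{k,l}$ and $D_{l,k}$.

For all $k\geq l$, choose functions of bi-weight $(k,l)$ whose differentials form a basis of $D_{k,l}$. For $k=l$ choose them real, which is possible because taking real and imaginary parts preserves this bi-weight. These real functions, together with the real and imaginary parts of the others, are homogeneous for $h|_{\R}$, and their differentials form a basis of $\rT_p^*M$. Apply Lemma~\ref{lem:chart}.
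\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Take a chart as in Lemma~\ref{lem:normal}. The number $e^{\pi\sqrt{-1}/j}$ multiplies a coordinate of bi-weight $(k,l)$ with $k+l=j$ by $e^{\pi\sqrt{-1}(k-l)/j}$. Since $0\leq k-l\leq j$, this factor is $-1$ exactly when $l=0$. So $h$ is nice if and only if $M$ is covered by saturated charts $U\times\CC^{\bd}$ in which
\[
h_\xi(x,z^a)=(x,\xi^{w_a}z^a).
\]
In particular, the homotheties of a complex graded bundle are nice.

In such a chart, a function $f$ of bi-weight $(k,0)$ equals $f^{[k,0]}$. Because $\partial_\xi\bar\xi=0$, formula \eqref{eq:chain} holds with $h_\xi$, $\xi$ and $z$ in place of $\delta_t$, $t$ and $y$, with no terms in $\bar z$. The proof of Lemma~\ref{lem:poly} then shows that $f$ is a polynomial of weight $k$ in $z$ alone, with coefficients smooth in $x$. Hence Corollary~\ref{cor:maps} holds for these charts and for $\CC$-equivariant maps, with complex polynomials.

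Applied to the identity, it shows that these charts form a complex graded bundle atlas of $h_0:M\to h_0(M)$, whose rank is half the real one. This atlas contains the trivializations of any complex graded bundle structure with homotheties $h$, which gives uniqueness. Applied to an arbitrary equivariant map, it shows that this map is a morphism of complex graded bundles. Conversely, every such morphism is evidently equivariant.
\end{proof}

\end{document}
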